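\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Simple polylines and polygons in Hilbert geometries]{Moduli spaces of simple polylines and polygons in Hilbert geometries and normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C25; Secondary 52A21, 53C60, 57R70.}

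\begin{abstract}
Ba and Zhou proved that the moduli spaces of simple polylines and positively oriented simple polygons in the Euclidean plane are diffeomorphic to Euclidean spaces. They conjectured that these spaces have the same topology in the hyperbolic plane and in every strictly convex Hilbert geometry. We settle both conjectures. The first is true. The second is true when the side lengths vary, but for prescribed side lengths it holds only if the domain is an ellipse. In every other planar Hilbert geometry, and in every non-Euclidean normed plane, there are disconnected moduli spaces for each number $m\geq 80$ of vertices. There are also polylines and polygons that stay locked when they may move freely. Thus the Carpenter's Rule Theorem characterizes the Euclidean and hyperbolic planes among these geometries.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Let $\Omega\subset\R^2$ be a bounded open convex set. Its Hilbert metric is
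\[
d(x,y)=\frac12\log\frac{|b-x|\,|y-a|}{|b-y|\,|x-a|},
\]
where $a,b\in\partial\Omega$ and $a,x,y,b$ lie on a line in this order. If $\Omega$ is an ellipse, this is the Klein model of the hyperbolic plane $\HH$. By a \textbf{plane} $X$ we mean either a Hilbert geometry $(\Omega,d)$ or $\R^2$ with the distance $d$ of a norm. Neither smoothness nor strict convexity is assumed. We call $X$ \emph{hyperbolic} if $\Omega$ is an ellipse, and \emph{Euclidean} if the norm comes from an inner product.

Write $R_m$ ($m\geq2$) for the path and $C_m$ ($m\geq 3$) for the cycle on $m$ vertices. A \textbf{configuration} of either graph is a tuple $p=(p_1,\dots,p_m)\in X^m$, with adjacent vertices joined by straight segments, which are geodesics of $X$. It is \emph{simple} if the graph is thereby embedded. Fix a base point $x_\ast\in X$ and impose the normalization
\begin{equation}\label{E-1-1}
p_1=x_\ast,\qquad p_2=x_\ast+(\rho,0)\ \text{ for some }\rho>0.
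\end{equation}
The normalized simple polylines form the moduli space $\M(R_m,X)$, and the normalized positively oriented simple polygons form $\M^+(C_m,X)$. Prescribing positive side lengths $\ell=(\ell_i)$ gives the subspaces $\M(R_m,\ell,X)$ of \textbf{arm linkages} and $\M^+(C_m,\ell,X)$ of \textbf{cycle linkages}. For cycles we always require
\begin{itemize}
\item[\textbf{(c1)}] $\ell_i<\sum_{j\neq i}\ell_j$ for every $i$.
\end{itemize}
In the Euclidean and hyperbolic planes, imposing \eqref{E-1-1} is the same as dividing by the orientation-preserving isometries.

The Carpenter's Rule Theorem of Connelly, Demaine and Rote~\cite{CDR} says that every simple Euclidean polyline can be straightened, and every simple Euclidean polygon convexified, through simple configurations with fixed side lengths. Streinu~\cite{Streinu} gave another approach, and Streinu and Whiteley~\cite{SWh} treated short spherical linkages. Shimamoto and Wootters~\cite{SW} showed that the space of Euclidean cycle linkages is homeomorphic to $\R^{m-3}$ for generic $\ell$. The Euclidean picture was completed by the following result~\cite[Theorems 1.3 and 1.4]{BZ}.

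\begin{theorem}[Ba--Zhou]\label{T-1-1}
If $X$ is Euclidean, there are diffeomorphisms
\begin{itemize}
\item[$(i)$] $\M(R_m,\ell,X)\cong\R^{m-2}$ and $\M^+(C_m,\ell,X)\cong\R^{m-3}$;
\item[$(ii)$] $\M(R_m,X)\cong\R^{2m-3}$ and $\M^+(C_m,X)\cong\R^{2m-3}$.
\end{itemize}
\end{theorem}

Ba and Zhou conjectured that \emph{all four spaces are path-connected and homeomorphic to Euclidean spaces when $X=\HH$}~\cite[Conjecture 6.1]{BZ}, and more generally \emph{when $X$ is the Hilbert geometry of a strictly convex domain}~\cite[Conjecture 6.2]{BZ}. We determine exactly to which planes Theorem~\ref{T-1-1} extends.

\begin{theorem}\label{T-1-2}
In the hyperbolic plane the following statements hold:
\begin{itemize}
\item[$(i)$] $\M(R_m,\ell,\HH)$ is diffeomorphic to $\R^{m-2}$ for every $\ell$.
\item[$(ii)$] $\M^+(C_m,\ell,\HH)$ is diffeomorphic to $\R^{m-3}$ for every $\ell$ satisfying \textup{\textbf{(c1)}}.
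\end{itemize}
\end{theorem}

\begin{theorem}\label{T-1-3}
Let $X$ be a plane with an arbitrary base point.
\begin{itemize}
\item[$(i)$] $\M(R_m,X)$ and $\M^+(C_m,X)$ are diffeomorphic to $\R^{2m-3}$.
\item[$(ii)$] Suppose $X$ is neither Euclidean nor hyperbolic, and let $m\geq80$. Then $\M(R_m,\ell,X)$ is not path-connected for some $\ell$, and $\M^+(C_m,\ell,X)$ is nonempty and not path-connected for some $\ell$ satisfying \textup{\textbf{(c1)}}.
\end{itemize}
\end{theorem}

The failure in part $(ii)$ is not caused by the normalization~\eqref{E-1-1}. Call a simple polyline (resp.\ polygon) \textbf{locked} if no continuous motion through simple configurations with fixed side lengths makes it straight (resp.\ convex). Here no vertex is held fixed, and convex polygons may have angles equal to $\pi$.

\begin{theorem}\label{T-1-4}
Every plane that is neither Euclidean nor hyperbolic contains locked polylines and locked polygons of arbitrarily small length.
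\end{theorem}

Theorems~\ref{T-1-1}--\ref{T-1-4} immediately give a characterization.

\begin{corollary}\label{C-1-5}
For a normed plane or planar Hilbert geometry $X$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $X$ is Euclidean or hyperbolic.
\item[$(ii)$] Every $\M(R_m,\ell,X)$ is homeomorphic to a Euclidean space.
\item[$(iii)$] Every $\M^+(C_m,\ell,X)$ is homeomorphic to a Euclidean space.
\item[$(iv)$] $X$ contains no locked polyline.
\item[$(v)$] $X$ contains no locked polygon.
\end{itemize}
\end{corollary}

\begin{remark}
Theorems~\ref{T-1-2} and~\ref{T-1-3}$(i)$ prove Conjecture 6.1 of~\cite{BZ} and the variable-length part of Conjecture 6.2. Theorem~\ref{T-1-3}$(ii)$ disproves the rest of Conjecture 6.2 for every domain other than an ellipse. We do not claim that the number $80$ is optimal. In Theorem~\ref{T-1-4} the number of vertices depends on $X$.
\end{remark}

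For Theorem~\ref{T-1-2} we keep the Morse-theoretic scheme of~\cite{BZ} and supply its two geometric inputs in $\HH$. Expansive motions are imported from $\R^2$ by the infinitesimal Pogorelov map (see~\cite{Izmestiev}), as was done for the sphere in~\cite{SWh}. The monotonicity of area comes from a computation on the hyperboloid.

The negative results need a new mechanism. We build a polyline, called a \emph{clasp}, that is rigid as long as one adjoining edge, the \emph{latch}, stays nearly closed. In the Euclidean plane a clasp escapes by turning away from its latch. A non-Euclidean norm has only finitely many linear isometries, and a suitable clasp cannot turn. Two such clasps at the ends of a common latch then block it from both sides. We follow~\cite{CDR-trees} in deducing that a linkage is locked from the rigidity of a self-touching limit. The trapping of an edge between two acute corners is adapted from Connelly et al.~\cite{Shapes}. For the rigidity theory of frameworks in normed planes, see Dewar~\cite{Dewar}.

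The plan of the paper is the following. In~\S\ref{S-2} we prove Theorem~\ref{T-1-2}. In~\S\ref{S-3} we study the tangent norms of a Hilbert geometry. The lock is constructed in~\S\ref{S-4}, and Theorems~\ref{T-1-3} and~\ref{T-1-4} are deduced in~\S\ref{S-5}. Some questions are collected in~\S\ref{S-6}, and one computation is left to~\S\ref{S-7}.

\section{Moduli spaces of hyperbolic linkages}\label{S-2}

A \textbf{Lyapunov-Reeb function} on a smooth manifold is a smooth proper real function that is bounded below and has a single critical point. We use the following criterion~\cite[Theorem 1.7]{BZ}.

\begin{theorem}[Ba--Zhou]\label{T-2-1}
A smooth manifold of dimension $n\geq1$ carrying a Lyapunov-Reeb function is diffeomorphic to $\R^n$.
\end{theorem}

In this section $U$ denotes $\M(R_m,\ell,\HH)$ with $m\geq3$ or $\M^+(C_m,\ell,\HH)$ with $m\geq4$. For arms, the $m-2$ angles are local coordinates on $U$. A simple polygon can be triangulated by $m-3$ diagonals. The lengths of the sides and of these diagonals are local coordinates on $\M^+(C_m,\HH)$, so the diagonals alone give local coordinates on $U$. In both cases $U$ is a smooth manifold.

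\subsection{Expansive vectors}
Put $d_{ij}=d(p_i,p_j)$. A tangent vector $\xi$ of $U$ is \emph{expansive} if $\xi(d_{ij})\geq0$ for all $i\neq j$, with at least one strict inequality. The Euclidean input is~\cite[Theorem 3]{CDR}.

\begin{theorem}[Connelly--Demaine--Rote]\label{T-2-2}
Let $x_1,\dots,x_m\in\R^2$ be the vertices of a simple polyline that is not straight, or of a simple polygon that is not convex. There are $u_1,\dots,u_m\in\R^2$ such that $(u_i-u_j)\cdot(x_i-x_j)\geq0$ for all $i,j$, with equality on the edges and strict inequality for some pair.
\end{theorem}

Vertices with angle $\pi$ are allowed here. One deletes them and afterwards interpolates the velocities linearly along the merged edges. The inequalities survive because, for points on two edges, the left side is affine in each point.

We take $\Omega$ to be the unit disc and lift $p_i\in\Omega$ to the hyperboloid by
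\[
\mathbf p_i=\lambda_i(p_i,1),\qquad \lambda_i=(1-|p_i|^2)^{-1/2}.
\]
For the form $\langle(x,s),(y,t)\rangle=x\cdot y-st$ we have $\cosh d_{ij}=-\langle\mathbf p_i,\mathbf p_j\rangle$.

\begin{lemma}\label{L-2-3}
There is an expansive vector at every non-straight arm linkage and at every non-convex cycle linkage in $\HH$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{T-2-2} to the points $p_i$ of the disc, and set $\mathbf u_i=\lambda_i(u_i,u_i\cdot p_i)$. Then
\[
\langle\mathbf u_i,\mathbf p_j\rangle=\lambda_i\lambda_j\,u_i\cdot(p_j-p_i).
\]
In particular $\mathbf u_i$ is tangent to the hyperboloid at $\mathbf p_i$. Under these velocities the derivative of $\cosh d_{ij}$ is $\lambda_i\lambda_j(u_i-u_j)\cdot(p_i-p_j)$. Subtracting a Killing field restores~\eqref{E-1-1} and changes none of these derivatives.
\end{proof}

Following Cantarella, Demaine, Iben and O'Brien~\cite{CDIO}, define
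\[
\Phi=\sum_{\text{edges }ij}\ \sum_{k\neq i,j}\frac1{(d_{ik}+d_{jk}-d_{ij})^2}.
\]

\begin{lemma}\label{L-2-4}
The function $\Phi$ is smooth and proper on $U$, and $\xi(\Phi)<0$ for every expansive vector $\xi$.
\end{lemma}

\begin{proof}
The denominators are positive on $U$. The edge lengths are constant and every other distance occurs in some term, so $\xi(\Phi)<0$.

The normalized configurations with side lengths $\ell$, simple or not, form a compact set. Let $p$ be the limit of a sequence in $U$ on which $\Phi$ is bounded. No vertex of $p$ lies on an edge not incident to it. Hence any self-intersection of $p$ is a transversal crossing of two edges, which would also occur in nearby configurations. So $p$ is simple and belongs to $U$.
\end{proof}

\subsection{The area function}
Let $A$ denote hyperbolic area. The next formula is checked in~\S\ref{S-7}.

\begin{lemma}\label{L-2-5}
For a triangle $p_1p_2p_3$ put $x=\cosh d_{12}$, $y=\cosh d_{13}$, $z=\cosh d_{23}$ and $D=|\det(\mathbf p_1,\mathbf p_2,\mathbf p_3)|$. Then
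\[
\frac{\partial A}{\partial x}=\frac{y+z-x-1}{(1+x)D}.
\]
\end{lemma}

A convex hyperbolic polygon is \emph{cyclic} if it is inscribed in a circle, a horocycle or a hypercycle. Equivalently, its lifted vertices lie in an affine plane that misses the origin. By a theorem of Schlenker~\cite{Schlenker} (see also~\cite[Theorem 3]{KSS}), condition \textbf{(c1)} implies that $\M^+(C_m,\ell,\HH)$ contains exactly one cyclic polygon.

\begin{proposition}\label{P-2-6}
On $U=\M^+(C_m,\ell,\HH)$ the following hold:
\begin{itemize}
\item[$(i)$] A convex polygon that is a critical point of $A$ is cyclic.
\item[$(ii)$] $\xi(A)\geq0$ for every expansive vector $\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider a diagonal in a triangulation of the polygon. Relabel so that its two triangles are $p_1p_2p_3$ and $p_1p_2p_4$, and put $D_k=|\det(\mathbf p_1,\mathbf p_2,\mathbf p_k)|$. Since $p_3$ and $p_4$ lie on opposite sides of the diagonal, there are $s,t\in\R$ with
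\begin{equation}\label{E-2-1}
\frac{\mathbf p_3}{D_3}+\frac{\mathbf p_4}{D_4}=s\,\mathbf p_1+t\,\mathbf p_2.
\end{equation}
Let $x=\cosh d_{12}$. Pairing \eqref{E-2-1} with $-(\mathbf p_1+\mathbf p_2)$ and using Lemma~\ref{L-2-5} gives
\begin{equation}\label{E-2-2}
\frac{\partial A}{\partial x}=s+t-\frac1{D_3}-\frac1{D_4}.
\end{equation}
At a critical point, \eqref{E-2-1} is therefore an affine dependence for every diagonal. All lifted triangles then lie in one affine plane, which proves $(i)$.

For $(ii)$ we imitate the Delaunay argument of~\cite[Lemma 4.9]{BZ}. Choose a triangulation minimizing the sum of the numbers $D$ over its triangles. It is enough to show that \eqref{E-2-2} is nonnegative for each of its diagonals.

If $s,t>0$, the segments $p_1p_2$ and $p_3p_4$ cross, and the diagonal can be flipped. By~\eqref{E-2-1}, the flip replaces $D_3+D_4$ by $(s+t)D_3D_4$, so minimality gives the claim. If $t\leq0$, we move $t\mathbf p_2$ to the left of \eqref{E-2-1} and pair with $-\mathbf p_1$. This yields $s\geq1/D_3+1/D_4-t$, as required. The case $s\leq0$ is symmetric.
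\end{proof}

\subsection{Lyapunov-Reeb functions}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-2}}]
For arms with $m=2$ and cycles with $m=3$ the space is a point. In the other cases we apply Theorem~\ref{T-2-1}. A proper nonnegative function on a nonempty manifold attains its minimum, so we need such a function with at most one critical point. For arms we take $\Phi$: by Lemmas~\ref{L-2-3} and~\ref{L-2-4}, only the straight linkage can be critical.

For cycles, let $\alpha_i$ be the interior angles. Put $\chi(t)=e^{-1/t}$ for $t>0$ and $\chi(t)=0$ for $t\leq0$. As in~\cite{SW,BZ}, set
\[
\omega=\sum\nolimits_i\chi(\alpha_i-\pi),\qquad f=\frac1A+\omega\Phi.
\]
At a convex polygon both $\omega$ and $\mathrm d\omega$ vanish. By Proposition~\ref{P-2-6}$(i)$, the only possible convex critical point of $f$ is the cyclic polygon. At a non-convex polygon, let $\xi$ be an expansive vector. When $\alpha_i>\pi$, the law of cosines shows that $\alpha_i$ is a decreasing function of $d_{i-1,i+1}$. Hence $\xi(\omega)\leq0$. Since $\omega>0$, $\xi(\Phi)<0$ and $\xi(A)\geq0$, we get $\xi(f)<0$.

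To prove properness, take a sequence on which $f$ is bounded. We may assume that it converges to a configuration $p$, and we must show that $p$ is simple. By Lemma~\ref{L-2-4} we may also assume $\Phi\to\infty$, so that $\omega\to0$. View the polygons as Euclidean polygons in the disc. Their exterior angles add up to $2\pi$ and, along a subsequence, have limits in $[0,\pi]$. Thus the edge direction of $p$ turns monotonically once around the circle.

If one limiting exterior angle were $\pi$, the edge vectors of $p$ would lie in a closed half-plane. As their sum is zero, they would all be parallel. Then $A\to0$, contrary to the bound on $f$. So all these angles are less than $\pi$, and $p$ is a convex polygon.
\end{proof}

\section{Tangent norms of Hilbert geometries}\label{S-3}

For $x\in\Omega$, let $\phi_x(v)=\inf\{t>0:x+v/t\in\Omega\}$ be the gauge of $\Omega-x$. The \textbf{tangent norm} at $x$ is
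\[
F_x(v)=\tfrac12\big(\phi_x(v)+\phi_x(-v)\big),
\]
and $d(x,y)=\int_0^1F_{x+t(y-x)}(y-x)\,\mathrm dt$. In a normed plane we let $F_x$ be the given norm.

\begin{lemma}\label{L-3-1}
In a Hilbert geometry, $\phi_y\leq e^{2d(x,y)}\phi_x$ for all $x,y$. In any plane, if $x$ lies on a polyline of total length $L$, then each edge $[y,y']$ of the polyline satisfies
\[
e^{-2L}F_x(y'-y)\leq d(y,y')\leq e^{2L}F_x(y'-y).
\]
\end{lemma}

\begin{proof}
Write $y=\lambda x+(1-\lambda)b$ with $b\in\partial\Omega$ and $0<\lambda\leq 1$. The definition of $d$ gives $\lambda\geq e^{-2d(x,y)}$. By convexity $\lambda\Omega+(1-\lambda)b\subset\Omega$, that is, $\lambda(\Omega-x)\subset\Omega-y$. This proves the first assertion. The second follows by integrating along the edge, and it is trivial in a normed plane.
\end{proof}

It is classical that a Hilbert metric is Riemannian only for an ellipse. For twice differentiable boundaries, Kurusa~\cite{Kurusa} obtained this conclusion from two Euclidean tangent norms. We need a version with no regularity assumption.

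\begin{proposition}\label{P-3-2}
If $F_x$ is Euclidean for all $x$ in some open segment contained in $\Omega$, then $\Omega$ is an ellipse.
\end{proposition}

\begin{proof}
Let the segment be $J\times\{0\}$. For $(t,s)\in J\times\R$ put
\[
f^{\pm}=\phi_{(t,0)}\big(\pm(s,1)\big),\qquad \Sigma=f^++f^-,\qquad\Delta=f^+-f^-.
\]
These functions are locally Lipschitz by Lemma~\ref{L-3-1}. By hypothesis, $G=\Sigma^2$ is a quadratic polynomial in $s$ without real roots. The points $(t,0)\pm(s,1)/f^\pm$ lie on $\partial\Omega$. Viewing these same points from $(t+h,0)$, we find
\[
f^\pm\big(t+h,\;s\mp hf^\pm(t,s)\big)=f^\pm(t,s).
\]
Hence $f^\pm_t=\pm f^\pm f^\pm_s$ at points of differentiability; this is a form of Okada's equation for the Funk metric~\cite{Okada}. It follows that, almost everywhere,
\begin{equation}\label{E-3-1}
(\Sigma\Delta)_s=2\Sigma_t=G_t/\Sigma,\qquad 4\Delta_t=(G+\Delta^2)_s.
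\end{equation}

By Fubini's theorem there is $t_0$ at which the coefficients of $G$ are differentiable and \eqref{E-3-1} holds for almost all $s$. The first equation shows that $\Delta(t_0,\cdot)$ is smooth, and then so are $f^\pm(t_0,\cdot)$. Thus $\partial\Omega$ is a smooth curve away from the horizontal axis. Rays from interior points meet it transversally, so $f^\pm$ are smooth in $(t,s)$, and \eqref{E-3-1} holds everywhere.

Write $G=\alpha^2\big((s-\beta)^2+\gamma^2\big)$ with $\alpha,\gamma>0$, and let $\theta=\operatorname{arsinh}\big((s-\beta)/\gamma\big)$. Integrating the first equation in $s$ gives
\[
\Delta=\Lambda+\frac{c_1\theta+c_2}{\Sigma},
\]
where $\Lambda$ is affine in $s$, and its coefficients and $c_1,c_2$ are smooth functions of $t$.

Fix $t$. Both $\theta_s$ and $\theta_t$ belong to the field $\R(s,\Sigma)$, over which $\theta$ is transcendental. Comparing the coefficients of $\theta^2$ in the second equation gives $c_1^2(1/G)_s=0$. So $c_1$ vanishes for all $t$. Since $\Sigma\notin\R(s)$, we may next compare the rational parts of that equation, which gives
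\[
4\Lambda_t=(G+\Lambda^2)_s+c_2^2(1/G)_s.
\]
As $(1/G)_s$ is not a polynomial, $c_2=0$.

Therefore $\Delta$ is affine in $s$. For $x$ on the segment this means that $\phi_x=F_x+\zeta$ with $\zeta$ linear, and $|\zeta|<F_x$ away from the origin because $\phi_x>0$ there. So $\partial\Omega-x=\{F_x=1-\zeta\}$ is an ellipse.
\end{proof}

\section{Locked linkages in normed planes}\label{S-4}

Throughout this section $\|\cdot\|$ is a non-Euclidean norm on $\R^2$, with unit circle $S$. We use the same symbol for the operator norm. We write $\hat x=x/\|x\|$ and $\cone(a,b)=\{sa+tb:s,t\geq0\}$. A norm $N$ is \emph{$c$-close} if $|N-1|\leq c$ on $S$.

Call a polyline \textbf{hooked} if one of its vertices lies in the interior of its convex hull. A subpolyline of a straight polyline or of a convex polygon is never hooked. Our aim is the following result.

\begin{theorem}\label{T-4-1}
For a simple polyline $P$ and $\tau>0$, consider continuous paths $(p^t)_{0\leq t\leq1}$ of simple polylines with $p^0=P$ such that, for each $t$ and some norm $N_t$,
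\begin{equation}\label{E-4-1}
e^{-\tau}\leq\frac{N_t(p^t_{j+1}-p^t_j)}{\|P_{j+1}-P_j\|}\leq e^{\tau}\quad\text{for all }j.
\end{equation}
\begin{itemize}
\item[$(i)$] There are $P$ with $40$ vertices and $\tau>0$ such that every such path with $N_t=\|\cdot\|$ for all $t$ consists of hooked polylines.
\item[$(ii)$] There are $P$ and $\tau>0$ such that every such path, whatever the norms $N_t$, consists of hooked polylines.
\end{itemize}
In both cases the two endpoints of $P$ lie in the interior of its convex hull.
\end{theorem}

\subsection{Thin triangles}
Choose $z\in S$ at which $S$ has a unique supporting line $\{\psi=1\}$, where $\psi$ is linear. Choose $w\in S$ with $\psi(w)=0$. Then $\|z\pm w\|<2$. Indeed, otherwise a functional of norm one would equal $1$ at both $z$ and $\pm w$, and it would have to be $\psi$. Fix $\kappa\in(0,1/10)$ such that
\begin{equation}\label{E-4-2}
(1+\kappa)\big(\|z\pm w\|+2\kappa\big)<2(1-\kappa)
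\end{equation}
for both signs. A basis $(a,b)$ is \emph{thin} if $\hat a$ and $\hat b$ are at distance less than $\kappa$ from $z$, and $\widehat{a-b}$ is at distance less than $\kappa$ from $w$ or $-w$.

The next lemma is a strict variant of the monotonicity lemma for normed planes (see~\cite{MSW}).

\begin{lemma}\label{L-4-2}
Let $N$ be a $\kappa$-close norm, and let $(a,b)$ and $(a',b')$ be thin bases with the same orientation. Suppose that $a',b'\in\cone(a,b)$ and
\[
N(a)=N(a'),\qquad N(b)=N(b'),\qquad N(a-b)=N(a'-b').
\]
Then $a=a'$ and $b=b'$.
\end{lemma}

\begin{proof}
Put $c=a'-b'$, and let $\zeta$ be a linear functional with $|\zeta|\leq N$ and $\zeta(c)=N(c)$. If $|\zeta(x)|=N(x)$ for $x=a'$ or $x=b'$, then $N(\hat x\pm\hat c)\geq2(1-\kappa)$ for one of the signs, contrary to~\eqref{E-4-2}. Hence $|\zeta(a')|<N(a')$ and $|\zeta(b')|<N(b')$.

The matrix expressing $(a',b')$ in terms of $(a,b)$ has nonnegative entries and positive determinant. Inverting it gives
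\[
a=\lambda a'+\mu c,\qquad b=\lambda'b'-\mu'c,\qquad \mu,\mu'\geq0.
\]
We have $\psi\geq(1-\kappa)\|\cdot\|$ on $\cone(a,a')$ and on $\cone(b,b')$, whereas $|\psi(c)|\leq\kappa\|c\|$. So neither cone contains $\pm c$, and therefore $\lambda,\lambda'>0$. The triangle inequality now gives $|1-\lambda|N(a')\leq\mu N(c)$ and $|1-\lambda'|N(b')\leq\mu'N(c)$. Consequently,
\[
\zeta(a-a')\geq\mu N(c)\Big(1-\frac{|\zeta(a')|}{N(a')}\Big),\qquad
\zeta(b'-b)\geq\mu'N(c)\Big(1-\frac{|\zeta(b')|}{N(b')}\Big).
\]
The left sides add up to $\zeta(a-b)-N(c)\leq0$. Thus $\mu=\mu'=0$ and $\lambda=\lambda'=1$.
\end{proof}

\subsection{Clasps}

\begin{definition}\label{D-4-3}
Let $u,v\in S$ and $0<r<1$ be such that $(u,rv)$ is thin. Take numbers
\[
1=s_1>\dots>s_k>0,\qquad r=t_1>\dots>t_k>0,\qquad s_j\neq t_j,\qquad t_k=rs_k.
\]
Let $\bar a_j$ be the longer and $\bar b_j$ the shorter of the vectors $s_ju$ and $t_jv$. A \emph{placement} is a polyline whose $5k$ vertices are named, in order,
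\[
o_1,a_1,b_1,o_1',a_1',\ \ o_2,a_2,b_2,o_2',a_2',\ \dots,\ o_k,a_k,b_k,o_k',a_k'.
\]
The \textbf{clasp} with these data is the self-overlapping placement $\bar p$ given by
\[
o_j=o_j'=0,\qquad a_j=a_j'=\bar a_j,\qquad b_j=\bar b_j.
\]
The vectors $s_ju-t_jv$ are its \emph{crossbars}.
\end{definition}

Thus a clasp runs around $k$ nested triangles with a common angle at $0$, and the innermost triangle is homothetic to the outermost. The following conditions record on which side of each other the overlapping parts lie.

\begin{definition}
A placement near $\bar p$ is \textbf{nested} with respect to a vector $y$ if:
\begin{itemize}
\item[\textbf{(n1)}] $o_1'\in o_1+\cone(a_1-o_1,\,y)$;
\item[\textbf{(n2)}] $o_j,o_j'\in o_1'+\cone(a_1'-o_1',\,b_1-o_1')$ for $j\geq2$;
\item[\textbf{(n3)}] $a_j'\in a_j+\cone(o_j-a_j,\,b_j-a_j)$ for all $j$;
\item[\textbf{(n4)}] for $j<k$, both $a_{j+1}$ and $b_{j+1}$ lie in the closed half-plane bounded by the line $o_ja_j$ that contains $b_j$, and in the closed half-plane bounded by the line $o_j'b_j$ that contains $a_j$.
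\end{itemize}
It is \emph{strictly nested} if these vertices lie in the interiors of the indicated sets.
\end{definition}

For small $\varepsilon>0$ define a placement $\bar p^{\,\varepsilon}$ (see Fig.~\ref{F-1}) by
\begin{gather*}
o_j=(2j-2)\varepsilon(u+v),\qquad o_j'=(2j-1)\varepsilon(u+v),\\
a_j=o_j+\bar a_j,\qquad b_j=o_j'+\bar b_j,\qquad a_j'=o_j'+(1-\sqrt\varepsilon)\,\bar a_j.
\end{gather*}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[dashed] (0,0)--(-0.9,4.4) node[left] {latch};
\draw (0,0)--(7,0)--(0.25,4)--(0.25,0.25)--(6,0.25)--(0.6,0.6)--(4,0.6)--(0.85,2.6)--(0.85,0.85)--(3.2,0.85)--(1.2,1.2);
\foreach \x/\y in {0/0,7/0,0.25/4,0.25/0.25,6/0.25,0.6/0.6,4/0.6,0.85/2.6,0.85/0.85,3.2/0.85,1.2/1.2}
  \fill (\x,\y) circle (1.2pt);
\node[below] at (0,0) {$o_1$};
\node[below] at (7,0) {$a_1$};
\node[above] at (0.25,4) {$b_1$};
\node at (5.55,0.52) {$a_1'$};
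\node at (4.2,0.82) {$a_2$};
\node[above] at (0.85,2.6) {$b_2$};
\node[above] at (1.25,1.2) {$o_3$};
\end{tikzpicture}
\caption{The first two layers of $\bar p^{\,\varepsilon}$, drawn schematically with $u$ horizontal and $v$ vertical}\label{F-1}
\end{figure}

\begin{lemma}\label{L-4-5}
For small $\varepsilon$, the placement $\bar p^{\,\varepsilon}$ is simple and contained in $\cone(u,v)$. If $v\in\cone(u,z)$, it is strictly nested with respect to $z$.
\end{lemma}

\begin{proof}
Fix $j$, and assume $\bar a_j=s_ju$; the other case is symmetric. In coordinates with origin $o_j$ and basis $(u,v)$, the vertices from $o_j$ to $o_{j+1}$ are
\[
(0,0),\ \ (s_j,0),\ \ (\varepsilon,t_j+\varepsilon),\ \ (\varepsilon,\varepsilon),\ \ \big(\varepsilon+(1-\sqrt\varepsilon)s_j,\varepsilon\big),\ \ (2\varepsilon,2\varepsilon),
\]
where the last one is absent if $j=k$. The edge $a_jb_j$ meets the height $\varepsilon$ at abscissa $s_j-O(\varepsilon)$. So $a_j'$ is interior to the triangle $o_ja_jb_j$, and the listed vertices form a simple polyline.

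All later edges lie in the quadrant $[2\varepsilon,\infty)^2$. The listed polyline meets this quadrant only in $o_{j+1}$ and in a part of $a_jb_j$. The later edges avoid $a_jb_j$ because $s_{j+1}<s_j$ and $t_{j+1}<t_j$. This proves simplicity. The remaining assertions can be read off from the same coordinates.
\end{proof}

The main property of a clasp is that its affine shape cannot change, even if the norm is allowed to change.

\begin{proposition}\label{P-4-6}
For every clasp $\bar p$ there is $\eta_0>0$ with the following property. Let $p$ be a placement such that
\begin{itemize}
\item[$(1)$] $(o_1,a_1,b_1)=(0,u,rv)$, and each vertex is within $\eta_0$ of its position in $\bar p$;
\item[$(2)$] $p$ is nested with respect to a vector $y$ with $\|y-z\|\leq\kappa$;
\item[$(3)$] for some $\kappa$-close norm $N$, the $N$-length of each edge of $p$ equals the $\|\cdot\|$-length of the corresponding edge of $\bar p$.
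\end{itemize}
Then $p=\bar p$.
\end{proposition}

\begin{proof}
Let $C$ be the convex cone over the ball $\{x:\|x-z\|\leq\kappa\}$. It contains $u$, $v$ and $y$. We first prove the following claim: \emph{if $o_j=0$, and a neighbor $c\in\{o_j',o_{j+1}\}$ of $a_j'$ lies in $C$, then $c=0$ and $a_j'=a_j$.}

Put $\lambda=\|\bar a_j\|$, so that $N(a_j)=N(a_j'-c)=\lambda$. Write $c=\gamma\lambda x$ with $\gamma\geq0$ and $\|x-z\|\leq\kappa$. By \textbf{(n3)}, $a_j'=(1-\alpha-\beta)a_j+\beta b_j$ with $\alpha,\beta\geq0$. Hence
\begin{equation}\label{E-4-3}
a_j'-c=(1-\alpha-\beta-\gamma)\,a_j+\beta\,b_j+\gamma\,(a_j-\lambda x).
\end{equation}
The numbers $\alpha,\beta,\gamma$ are $O(\eta_0)$, with constants depending only on the clasp. For small $\eta_0$ we thus have $\alpha+\beta+\gamma<1$, and also
\[
N(b_j)\leq\|\bar b_j\|+N(o_j')<\lambda,\qquad
N(a_j-\lambda x)\leq(1+\kappa)(\eta_0+2\kappa\lambda)<\lambda.
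\]
Taking $N$ of both sides of \eqref{E-4-3} forces $\alpha=\beta=\gamma=0$. This proves the claim.

By \textbf{(n1)} and the claim, $o_1'=0$ and $a_1'=u$. Then \textbf{(n2)} puts all $o_j$ and $o_j'$ in $\cone(u,v)\subset C$. Applying the claim repeatedly, we get $o_j=o_j'=0$ and $a_j'=a_j$ for every $j$. Condition \textbf{(n4)} now reads
\begin{equation}\label{E-4-4}
\cone(u,v)=\cone(a_1,b_1)\supset\cone(a_2,b_2)\supset\dots\supset\cone(a_k,b_k).
\end{equation}
For small $\eta_0$, the basis $(a_k/s_k,b_k/s_k)$ is thin and has the orientation of $(u,rv)$. Since $t_k=rs_k$, the two bases span triangles with the same side lengths in the norm $N$. By Lemma~\ref{L-4-2} they coincide, so all the cones in \eqref{E-4-4} are equal. Hence $a_j$ and $b_j$ are positive multiples of $\bar a_j$ and $\bar b_j$. Finally $N(u)=N(v)=1$, so condition $(3)$ gives $a_j=\bar a_j$ and $b_j=\bar b_j$.
\end{proof}

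\subsection{Choosing the crossbars}
The linear isometries of $\|\cdot\|$ form a compact group, which is conjugate to a subgroup of $O(2)$. This group is finite, since otherwise it would contain a conjugate of $SO(2)$ and the norm would be Euclidean. We make four choices, in this order.
\begin{itemize}
\item[$1.$] Fix $\delta\in(0,\kappa/10)$ such that no isometry $g$ has $\|g-I\|=\delta$.
\item[$2.$] Fix $\sigma\in(0,\delta/5)$ such that
\begin{equation}\label{E-4-5}
\text{if $N$ and $N\circ g$ are $5\sigma$-close norms, then $\|g-I\|\neq\delta$.}
\end{equation}
This is possible by compactness, since otherwise $\sigma\to0$ would produce an isometry at distance $\delta$ from $I$.
\item[$3.$] Fix a finite set $\D\subset S\setminus\{\pm z,\pm w\}$ such that every point of $S$ is within $\sigma$ of $\D$.
\item[$4.$] Choose distinct points $u_1,v_1,z,v_2,u_2$ in counterclockwise order on a short arc of $S$, all within $\delta$ of $z$. As the arc shrinks, the direction of $u_i-v_i$ tends to $\pm w$. We take the arc so short that $\widehat{u_i-v_i}$ is at distance less than $\delta$ from $\pm w$, and every $x\in\D$ is parallel to some $su_i-tv_i$ with $s,t>0$ and $s\neq t$. Then we choose $r_i\in(0,1)$ such that $\widehat{u_i-r_iv_i}$ is also within $\delta$ of $\pm w$.
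\end{itemize}
A map $g$ with $\|g-I\|\leq\delta$ moves each direction $\hat x$ by at most $2\delta$. So for every such $g$ the basis $(gu_i,r_igv_i)$ is thin.

\begin{lemma}\label{L-4-7}
Let $N$ be a norm. Suppose that for each $x\in\D$ there is $x'$ with $\|x'-x\|\leq\sigma$ and $|N(x')-1|\leq\sigma$. Then $N$ is $5\sigma$-close.
\end{lemma}

\begin{proof}
Let $M=\max_SN$. Every point of $S$ is within $2\sigma$ of some $x'$, so $|N-1|\leq\sigma+2\sigma M$ on $S$. This gives first $M\leq2$ and then the assertion.
\end{proof}

By the fourth choice, any finite list of elements of $\D$ occurs as the list of directions of the intermediate crossbars ($1<j<k$) of a clasp with data $u_i,v_i,r_i$. One only has to scale the pairs $(s_j,t_j)$ so that they decrease. We define two clasps $\bar p_1,\bar p_2$ by specifying these lists.

\emph{For part $(ii)$ of Theorem~\ref{T-4-1}}, both lists are the whole of $\D$.

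\emph{For part $(i)$}, two directions per clasp suffice. Consider the compact sets
\begin{gather*}
\Gamma_i=\big\{g:\|g-I\|\leq\delta,\ \|gx\|=\|x\|\text{ for }x=u_i,\ v_i,\ u_i-r_iv_i\big\},\\
E_i=\big\{g\in\Gamma_i:\|g-I\|=\delta\big\}.
\end{gather*}
Suppose $g,g'\in\Gamma_i$ and $gu_i=g'u_i$. Then one of $\cone(gu_i,gv_i)$ and $\cone(g'u_i,g'v_i)$ contains the other, and Lemma~\ref{L-4-2} gives $g=g'$. So $g\mapsto gu_i$ embeds $\Gamma_i$ in the open arc $S\cap\{\psi>0\}$, and this orders $\Gamma_i$ linearly. Let $g_i^+$ and $g_i^-$ be the first points of $E_i$ on the two sides of $I$, when they exist. Then
\begin{equation}\label{E-4-6}
\text{a connected subset of $\Gamma_i$ containing $I$ and meeting $E_i$ contains $g_i^+$ or $g_i^-$.}
\end{equation}
By \eqref{E-4-5} the norm $x\mapsto\|g_i^\pm x\|$ is not $5\sigma$-close. Lemma~\ref{L-4-7} therefore provides $x_i^\pm\in\D$ with
\begin{equation}\label{E-4-7}
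\|g_i^\pm x_i^\pm\|\neq1.
\end{equation}
If $g_i^\pm$ does not exist, choose $x_i^\pm\in\D$ arbitrarily. The list for $\bar p_i$ is $x_i^+,x_i^-$. Thus $k=4$, and each clasp has $20$ vertices.

\subsection{The lock}
We now treat the two parts together. Let $\bar P$ be the polyline that traverses $\bar p_1$ backwards, follows the edge from $0$ to $4z$, and then traverses the image of $\bar p_2$ under $x\mapsto4z-x$. The middle edge is the \textbf{latch}. Define $P^\varepsilon$ in the same way from $\bar p_1^{\,\varepsilon}$ and $\bar p_2^{\,\varepsilon}$.

For small $\varepsilon$, the two halves of $P^\varepsilon$ lie in disjoint balls about $0$ and $4z$. Since $z\notin\cone(u_i,v_i)$, Lemma~\ref{L-4-5} shows that $P^\varepsilon$ is simple. Its endpoints are the vertices $a_k'$, which are interior to the triangles $o_ka_kb_k$.

Let $p$ be any polyline with the same number of vertices. Denote the ends of its latch by $h_1,h_2$, and put $y=(h_2-h_1)/4$. Let $g_1,g_2$ be the linear maps for which
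\[
T_1(x)=h_1+g_1x,\qquad T_2(x)=h_2-g_2x
\]
send $u_i$ and $r_iv_i$ to the vertices $a_1$ and $b_1$ of the $i$-th half of $p$. When $g_i$ is invertible, let $p^{(i)}$ be the preimage of the $i$-th half under $T_i$. This is a placement with $(o_1,a_1,b_1)=(0,u_i,r_iv_i)$.

For $\eta>0$, let $K$ be the compact set of polylines with $h_1=0$ that satisfy
\begin{itemize}
\item[\textbf{(k1)}] $\|g_i-I\|\leq\delta$ for $i=1,2$;
\item[\textbf{(k2)}] $\|y-z\|\leq8\delta$;
\item[\textbf{(k3)}] each vertex of $p^{(i)}$ is within $\eta$ of its position in $\bar p_i$, for $i=1,2$.
\end{itemize}
On $K$ we have $\|g_i^{-1}y-z\|\leq9\delta/(1-\delta)\leq\kappa$. We say that $p\in K$ is \emph{fastened} if each $p^{(i)}$ is strictly nested with respect to $g_i^{-1}y$, and
\begin{equation}\label{E-4-8}
\det(g_1v_1,y)>0,\qquad\det(y,g_2v_2)>0.
\end{equation}

\begin{lemma}\label{L-4-8}
Let $\eta$ be sufficiently small. Then every fastened polyline is hooked, and a path of simple polylines in $K$ that starts fastened stays fastened.
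\end{lemma}

\begin{proof}
By \textbf{(n1)} and \textbf{(k3)}, the vertex $o_1'$ of the first half of a fastened polyline is interior to the triangle $h_2h_1a_1$. So the polyline is hooked.

Being fastened is an open condition in $K$. Consider the first time at which it fails along a path. Either a vertex lies on the boundary of its cone or half-plane, or a determinant in \eqref{E-4-8} vanishes.

In \textbf{(n1)}--\textbf{(n3)} the vertex is within $2\eta$ of the apex of the cone, and both boundary rays begin with edges that are not incident to this vertex. In \textbf{(n4)} the vertex is either far from the line in question, or close to an interior point of the edge spanning that line. If a determinant vanishes, then $r_ig_iv_i$ has the direction of $4y$ and is shorter, so the vertex $b_1$ of the $i$-th half lies on the latch. In every case a vertex lies on an edge not incident to it, contrary to simplicity.
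\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-4-1}}]
Fix $\eta$ small enough for Lemma~\ref{L-4-8} and for Proposition~\ref{P-4-6}, applied to both clasps. We also require $2\eta\leq\sigma\|\bar a_j-\bar b_j\|$ for all crossbars. Finally, we require that for each member of $K$ the three edge vectors $a_1-o_1$, $b_1-a_1$, $o_1'-b_1$ of the first half have a vanishing linear combination with positive coefficients. This holds for small $\eta$, because in $\bar P$ they are the sides of a triangle.

We show that $P=P^{1/n}$ and $\tau=1/n$ work for some large $n$. Suppose not. For each large $n$, take a path as in the theorem that reaches a polyline which is not hooked.

\smallskip
\emph{Step 1: normalization.}
In part $(i)$, translate each polyline of the path so that $h_1=0$. In part $(ii)$, apply to each polyline its own map $T_1^{-1}$, and transport the norm $N_t$ accordingly. This preserves \eqref{E-4-1} and gives $h_1=0$ and $g_1=I$.

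As $n\to\infty$, the initial point of the normalized path tends to $\bar P$. For large $n$ it satisfies \textbf{(k1)}--\textbf{(k3)} strictly. It is fastened, by Lemma~\ref{L-4-5} and the order of $v_1,z,v_2$.

In part $(ii)$, the map $T_1$ cannot become singular while the normalized path stays in $K$. Otherwise, at the first such time, the original polyline would be the image of a member of $K$ under a singular affine map. A simple polyline inside a line has all its edges pointing the same way, and this is excluded by the last requirement on $\eta$.

By Lemma~\ref{L-4-8}, the normalized path cannot stay in $K$ to the end. Stop it at the first time when equality holds in one of \textbf{(k1)}--\textbf{(k3)}. Along a subsequence, the stopped paths converge in the Hausdorff metric to a compact connected set $Z\subset K$. It contains $\bar P$, and it contains a polyline for which one of these inequalities is an equality. We reach a contradiction by showing that all of them are strict on $Z$.

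\smallskip
\emph{Step 2: the limiting norm.}
Let $p\in Z$. We claim that there is a $\delta$-close norm $N$ such that both $N\circ g_i$ are $\delta$-close, and the $N$-lengths of the edges of $p$ equal the $\|\cdot\|$-lengths of those of $\bar P$. In part $(i)$ we take $N=\|\cdot\|$.

In part $(ii)$, write $p$ as a limit of polylines $q_n$ on the stopped paths, with associated norms $N_n$. Each $x\in\D$ equals $\pm(\bar a_j-\bar b_j)/\|\bar a_j-\bar b_j\|$ for some crossbar of $\bar p_i$. Put
\[
x'=\pm(a_j-b_j)/\|\bar a_j-\bar b_j\|,
\]
using the vertices of $q_n^{(i)}$. Then $\|x'-x\|\leq\sigma$ by \textbf{(k3)}, and $N_n\big(g_i(q_n)x'\big)\to1$ by \eqref{E-4-1}. By Lemma~\ref{L-4-7}, the norms $N_n\circ g_i(q_n)$ are $5\sigma$-close for large $n$. Since $g_1(q_n)=I$, a subsequence of $N_n$ converges to a norm $N$, which has the claimed properties. Moreover $N$ and $N\circ g_2$ are both $5\sigma$-close. So \eqref{E-4-5} shows that \textbf{(k1)} is strict in part $(ii)$.

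\smallskip
\emph{Step 3: the clasps keep their shape.}
As $p$ is a limit of fastened polylines, $p^{(i)}$ is nested with respect to $g_i^{-1}y$. Proposition~\ref{P-4-6}, applied with the norm $N\circ g_i$, gives
\begin{equation}\label{E-4-9}
p^{(i)}=\bar p_i\qquad(i=1,2).
\end{equation}
Hence \textbf{(k3)} is strict.

\smallskip
\emph{Step 4: the latch is blocked.}
The vectors $g_1v_1$, $y$, $g_2v_2$ lie in the open half-plane $\{\psi>0\}$, and they satisfy the weak form of \eqref{E-4-8}. So $y$ is a positive multiple of a point $x$ of the segment $[g_1v_1,g_2v_2]$. We have $\|x-z\|\leq2\delta$, and therefore $|N(x)-1|\leq4\delta$. The latch has $N$-length $4$, so $N(y)=1$ and $x=N(x)y$. It follows that
\[
\|y-z\|\leq|1-N(x)|\,\|y\|+2\delta\leq\frac{4\delta}{1-\delta}+2\delta<8\delta.
\]
Hence \textbf{(k2)} is strict. This finishes part $(ii)$.

\smallskip
\emph{Step 5: the clasps cannot turn.}
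It remains to treat \textbf{(k1)} in part $(i)$. Here $N=\|\cdot\|$. By \eqref{E-4-9}, for every $p\in Z$ the map $g_i$ preserves the norms of all edge vectors of $\bar p_i$. Thus $g_i\in\Gamma_i$ and $\|g_ix_i^+\|=\|g_ix_i^-\|=1$. So $\{g_i(p):p\in Z\}$ is a connected subset of $\Gamma_i$ that contains $I$, and by \eqref{E-4-7} it contains neither $g_i^+$ nor $g_i^-$. By \eqref{E-4-6} it misses $E_i$. Hence \textbf{(k1)} is strict, and the proof is complete.
\end{proof}

\section{Moduli spaces in general planes}\label{S-5}

We first close the lock up to a polygon that has room for the normalized edge.

\begin{lemma}\label{L-5-1}
Let $P$ be a simple polyline with $n$ vertices in a normed plane, whose endpoints are interior to its convex hull. There is a polyline $Q=(Q_2,\dots,Q_{2n})$ with the following properties:
\begin{itemize}
\item[$(i)$] $Q$ contains a translate of $P$, traversed in one of its two directions.
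\item[$(ii)$] $Q_2=0$, and $\|Q_{2n}\|$ is less than half the length of $Q$.
\item[$(iii)$] For every $R>0$, adding the vertex $Q_1=(-R,0)$ produces a positively oriented simple polygon.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a linear functional $\zeta$ with $\zeta(1,0)>0$ that separates the vertices of $P$. Its minimum on $P$ is attained at a vertex $P_i$ with $1<i<n$. Move each of $P_2,\dots,P_{n-1}$ a small distance along its angle bisector, always to that side of $P$ on which the angle at $P_i$ exceeds $\pi$. Call the new points $P_j'$. Then
\[
\Pi=(P_1,\dots,P_n,P_{n-1}',\dots,P_2')
\]
is a simple polygon with $2n-2$ vertices, bounding a thin strip along $P$. The minimum of $\zeta$ on $\Pi$ is attained only at $c=P_i'$.

The closed interior angle of $\Pi$ at $c$ is convex and does not contain the direction $(-1,0)$. So this direction points strictly to the outer side of one of the two edges at $c$. Let $c'$ be a point of that edge close to $c$. The half-strip swept out by $[c,c']$ in the direction $(-1,0)$ lies in $\{\zeta\leq\zeta(c')\}$. In this half-plane the region bounded by $\Pi$ is a small triangle at $c$, so the half-strip meets the region only in $[c,c']$.

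Translate the lower of the points $c,c'$ to the origin, and let $Q$ be $\Pi$ with the open segment $(c,c')$ removed. Adding $Q_1$ attaches to the region a triangle that lies in the half-strip and above the edge $Q_1Q_2$. The three properties follow.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-3}}]
$(i)$ Let $\mathcal E$ be the corresponding moduli space for the Euclidean plane with base point $x_\ast$. It is diffeomorphic to $\R^{2m-3}$ by Theorem~\ref{T-1-1}. For a normed plane our space is $\mathcal E$ itself.

Dilations about $x_\ast$ identify $\mathcal E$ with $\mathcal S\times\R_+$, where $\mathcal S$ is the slice $\rho=1$. The configurations contained in $\Omega$ form the open set
\[
\{(q,\rho):\rho<R(q)\},\qquad R(q)=1/\max\nolimits_i\phi_{x_\ast}(q_i-x_\ast).
\]
Since $R$ is continuous and positive, there are a smooth function $\rho_0$ on $\mathcal S$ with $0<\rho_0<R$, and a smooth function $h>1/\rho+1/(R-\rho)$ on this open set. The map
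\[
(q,\rho)\longmapsto\Big(q,\ \exp\int_{\rho_0(q)}^{\rho}h(q,s)\,\mathrm ds\Big)
\]
is a diffeomorphism of the open set onto $\mathcal S\times\R_+$.

$(ii)$ By Proposition~\ref{P-3-2}, there is a point $x=x_\ast+(\rho,0)$ of $X$, with $\rho>0$, at which $F_x$ is not Euclidean. Take $P$ and $\tau$ from Theorem~\ref{T-4-1}$(i)$ for the norm $F_x$, and take $Q$ from Lemma~\ref{L-5-1}. If $m>80$, subdivide an edge of $Q$ outside the copy of $P$, so that $Q=(Q_2,\dots,Q_m)$. For small $\lambda>0$,
\[
p=(x_\ast,\ x+\lambda Q_2,\ \dots,\ x+\lambda Q_m)
\]
belongs to $\M^+(C_m,X)$. Let $\ell$ be its side lengths, and put $L=\ell_2+\dots+\ell_{m-1}$. By Lemmas~\ref{L-3-1} and~\ref{L-5-1}$(ii)$, we can take $\lambda$ so small that
\begin{equation}\label{E-5-1}
4L\leq\tau,\qquad L<\ell_1,\qquad|\ell_1-\ell_m|\leq d(p_2,p_m)<L.
\end{equation}
In particular \textbf{(c1)} holds. Deleting the edge $p_mp_1$ turns $p$ into an arm linkage with lengths $\ell_1,\dots,\ell_{m-1}$. The rest of the argument applies to both moduli spaces.

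Along any path in the moduli space that starts at $p$, the second vertex stays at $x$. By Lemma~\ref{L-3-1}, applied to the polyline from the second to the last vertex, the $F_x$-lengths of the edges of the copy of $P$ change by factors between $e^{-4L}$ and $e^{4L}$. After rescaling by $1/\lambda$, Theorem~\ref{T-4-1}$(i)$ shows that this subpolyline stays hooked.

It remains to find a linkage with the same lengths in which it is straight. The points on or above the horizontal line through $x$ at distance $L$ from $x$ form an arc. Its ends are at distances $\ell_1-L$ and $\ell_1+L$ from $x_\ast$. By \eqref{E-5-1}, some point $x'$ of the arc strictly above the line has $d(x_\ast,x')=\ell_m$. Subdivide the side $xx'$ of the triangle $x_\ast xx'$ into pieces of lengths $\ell_2,\dots,\ell_{m-1}$. This gives a point of the moduli space that cannot be joined to $p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-1-4}}]
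By Proposition~\ref{P-3-2}, some tangent norm $F_x$ is not Euclidean. Take $P$ and $\tau$ from Theorem~\ref{T-4-1}$(ii)$ for this norm, and translate $P$ so that $P_1=0$. For small $\lambda>0$, the polyline $q=x+\lambda P$ lies in $X$ and has length $L\leq\tau/4$.

Let $q^t$ be any motion of $q$ through simple polylines with fixed side lengths. Let $N_t$ be the tangent norm at the first vertex of $q^t$. By Lemma~\ref{L-3-1}, the path $(q^t-x)/\lambda$ satisfies \eqref{E-4-1}, however far $q^t$ travels in $X$. So every $q^t$ is hooked, and $q$ is locked.

By Lemma~\ref{L-5-1}, $P$ is contained in a simple polygon $\Pi$. For small $\lambda$, the polygon $x+\lambda\Pi$ lies in $X$ and contains $q$. Any motion of it restricts to a motion of $q$, so it never becomes convex.
\end{proof}

\section{Questions}\label{S-6}

1. \emph{What is the least $m$ for which Theorem~\ref{T-1-3}$(ii)$ holds?} Our construction makes no attempt to save vertices.

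2. \emph{Can the number of vertices in Theorem~\ref{T-1-4} be bounded independently of $\Omega$?} For normed planes, Theorem~\ref{T-4-1}$(i)$ gives a locked polyline with $40$ vertices. In a Hilbert geometry the linkage can travel to points with other tangent norms, and we used many crossbars to control this.

3. \emph{Which complete simply connected Riemannian surfaces of nonpositive curvature contain locked polylines?} Their tangent norms are all Euclidean, so the mechanism of~\S\ref{S-4} does not apply.

\section{Appendix}\label{S-7}

\begin{proof}[\textbf{Proof of Lemma~\ref{L-2-5}}]
Put $E=1+x+y+z$. The Gram determinant and the classical formula for the area of a hyperbolic triangle give
\[
D^2=1-x^2-y^2-z^2+2xyz,\qquad\tan\frac A2=\frac DE.
\]
Since $D\,\partial D/\partial x=yz-x$, we obtain
\[
\frac{\partial A}{\partial x}=\frac{2\big((yz-x)E-D^2\big)}{D\,(D^2+E^2)}.
\]
Expanding shows that
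\begin{gather*}
D^2+E^2=2(1+x)(1+y)(1+z),\\
(yz-x)E-D^2=(1+y)(1+z)(y+z-x-1),
\end{gather*}
and the formula follows.
\end{proof}

\end{document}
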